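\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[A short proof of a Riesz basis criterion]
{A short proof of the Riesz basis criterion for 1D periodic Dirac
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Dirac operator
$$ Ly= i \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} y'
+ \begin{pmatrix} 0 & P \\ Q & 0 \end{pmatrix} y,
\qquad P,Q\in L^2([0,\pi]), $$
with periodic or antiperiodic boundary conditions, Djakov and
Mityagin characterized the potentials for which a Riesz basis can be
chosen among the root functions. We give a short, self-contained
proof of their theorem. Necessity and sufficiency both come from one
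inequality for $2\times 2$ matrices, and no estimate of the spectral
gaps is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $P,Q\in L^2([0,\pi])$ be complex-valued, and let $L_{Per^\pm}(v)$
be the operator in $L^2([0,\pi],\mathbb{C}^2)$ given by
\begin{equation}
\label{op} Ly= i \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} y'+vy,
\qquad v=\begin{pmatrix} 0 & P \\ Q & 0 \end{pmatrix},
\end{equation}
and by the boundary condition $Per^\pm:\ y(\pi)=\pm y(0)$. The purpose
of this paper is to simplify the proof of the criterion, due to Djakov
and Mityagin \cite[Theorem 3.1]{DM13}, for this operator to have a
Riesz basis of root functions.

When $v=0$, the eigenvalues are double and form the set
$\Gamma^+=2\mathbb{Z}$ or $\Gamma^-=2\mathbb{Z}+1$, respectively. For
large $|n|$ the potential turns the eigenvalue $n$ into a pair
$\lambda_n^-,\lambda_n^+$. The two-dimensional invariant subspaces of
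these pairs give an unconditional decomposition \cite{DM10}; see
\cite{LM,SS} for summable potentials. Within a pair, however, the two
eigenfunctions may be almost parallel.

For Hill operators this obstruction was studied in
\cite[Theorem 71]{DM06} and \cite{DM11,GT}, among other works. For
Dirac operators, the theorem of \cite{DM13} says that a Riesz basis
of root functions exists exactly when, for some $c\geq1$,
\begin{equation}
\label{X} c^{-1}|\beta_n^+(z_n^*)|\leq|\beta_n^-(z_n^*)|\leq
c\,|\beta_n^+(z_n^*)|, \qquad
z_n^*=\tfrac12(\lambda_n^++\lambda_n^-)-n,
\end{equation}
for all $n\in\Gamma^\pm$ with $|n|$ large and
$\lambda_n^+\neq\lambda_n^-$. Here $\beta_n^\pm$ are explicit series
in the Fourier coefficients of $P$ and $Q$; see (\ref{beta}).
Equivalent criteria, which involve the eigenvalues of a second
boundary value problem, were obtained in \cite{DM12,Ar}.

The proof in \cite{DM13} treats the two implications separately. For
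sufficiency it uses the estimates of the gaps
$\gamma_n=|\lambda_n^+-\lambda_n^-|$ from \cite{DM06}, constructs a
branch of $\sqrt{\beta_n^-/\beta_n^+}$, splits the characteristic
equation in two, assigns a root to each half by a contraction
argument, and controls the phase of the branch between the roots.
Necessity takes a further computation of eigenvectors.

We replace these steps by Lemma~\ref{matrix}. The two eigenfunctions
yield approximate eigenvectors of one fixed $2\times2$ matrix, whose
off-diagonal entries are $\beta_n^\pm(z_n^*)$. With suitable phases,
their sum and difference are orthogonal, and the matrix nearly
interchanges them up to a factor. This determines its singular values
and gives, for unit eigenfunctions $f_n^\pm$ and every potential,
\begin{equation}
\label{angle}
\frac{\min_\pm|\beta_n^\pm(z_n^*)|}{\max_\pm|\beta_n^\pm(z_n^*)|}
=\frac{1-|\langle f_n^+,f_n^-\rangle|}{1+|\langle f_n^+,f_n^-\rangle|}
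+o(1), \qquad \lambda_n^+\neq\lambda_n^-,\quad |n|\to\infty.
\end{equation}
Both implications follow at once. Formula (\ref{angle}) can also be
extracted, case by case, from the computations in \cite{DM13}; our
contribution is its direct proof.

Two further inputs are quoted in \cite{DM13}, and we prove both. One
is the Lyapunov--Schmidt reduction of \cite{KM} and
\cite[Section 2.4]{DM06}. The other is the Bari--Markus property, the
main result of \cite{DM10}. As in \cite{DM10}, we place the potential
between two diagonal weights and estimate a Hilbert--Schmidt norm.
With the exponents $1/3,2/3$ in place of $1/2,1/2$, the multiple sums
estimated there are replaced by two convolutions. (Unequal exponents
are also used, for a related double sum, in \cite[Section 2.1]{MS}.)
Only textbook facts are taken for granted, chiefly the properties of
Riesz projections \cite[Chapter III, \S6]{Ka}.

Section 2 contains the matrix lemma, these two inputs and the proof of
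(\ref{angle}). The criterion is Theorem~\ref{main} in Section 3.
Section 4 applies the results to skew-symmetric potentials and to the
gaps $\gamma_n$.

\section{Preliminaries}

1. A system $(f_\alpha)$ in a Hilbert space is a {\em Riesz basis} if
it is complete and there are constants $c,C>0$ such that
\begin{equation}
\label{riesz} c\sum|a_\alpha|^2\leq\Big\|\sum a_\alpha
f_\alpha\Big\|^2\leq C\sum|a_\alpha|^2
\end{equation}
for all finite sums. Equivalently, it is the image of an orthonormal
basis under an automorphism. Normalizing the vectors preserves this
property. A {\em root function} of $L$ is a nonzero element of
$\ker(L-\lambda)^k$ for some $\lambda$ and $k$. We write
$\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{lemma}
\label{matrix} Let
$B=\begin{pmatrix} a & b^-\\ b^+ & a\end{pmatrix}$, and let
$\xi^+,\xi^-\in\mathbb{C}^2$ be unit vectors with
$$ \|B\xi^+-\xi^+\|\leq\varepsilon,\qquad
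\|B\xi^-+\xi^-\|\leq\varepsilon,\qquad \varepsilon\leq 1/4. $$
Put $\kappa=|\langle\xi^+,\xi^-\rangle|$ and
$\tau=\sqrt{(1-\kappa)/(1+\kappa)}$, and let $b_{\max}$ and
$b_{\min}$ be the larger and the smaller of $|b^+|,|b^-|$. Then
\begin{equation}
\label{sv} |\tau b_{\max}-1|\leq2\varepsilon,\qquad
|\tau b_{\min}-\tau^2|\leq2\varepsilon.
\end{equation}
In particular, $b_{\max}>0$ and
$|b_{\min}/b_{\max}-\tau^2|\leq8\varepsilon$.
\end{lemma}

\begin{proof}
After multiplying $\xi^-$ by a number of modulus one, we may assume
that $\langle\xi^+,\xi^-\rangle=\kappa$. Then $\varphi=\xi^++\xi^-$
and $\psi=\xi^+-\xi^-$ are orthogonal, and
$$ \|\varphi\|\geq\sqrt2,\quad \|\psi\|=\tau\|\varphi\|,\quad
\|B\varphi-\psi\|\leq2\varepsilon,\quad
\|B\psi-\varphi\|\leq2\varepsilon. $$
The last inequality shows that $\psi\neq0$. So
$g_1=\varphi/\|\varphi\|$, $g_2=\psi/\|\psi\|$ is an orthonormal
basis. Define $A$ by $Ag_1=\tau^2g_2$ and $Ag_2=g_1$. Since
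$\tau\leq1$ and
$$ (\tau B-A)g_1=\tau\,\frac{B\varphi-\psi}{\|\varphi\|},\qquad
(\tau B-A)g_2=\frac{B\psi-\varphi}{\|\varphi\|}, $$
we have $\|\tau B-A\|_{HS}\leq2\varepsilon$.

Let $B_0=B-aI$. The matrix $\tau B_0-A$ has trace zero, so it is
orthogonal to $I$ in the Hilbert--Schmidt inner product. Hence
$$ \|\tau B_0-A\|\leq\|\tau B_0-A\|_{HS}\leq\|\tau B-A\|_{HS}
\leq2\varepsilon. $$
On the unit sphere, $\|A\xi\|$ has maximum $1$ and minimum $\tau^2$,
while $\|\tau B_0\xi\|$ has maximum $\tau b_{\max}$ and minimum
$\tau b_{\min}$. This proves (\ref{sv}). Finally, (\ref{sv}) gives
$\tau b_{\max}\geq1/2$ and
$|\tau b_{\min}-\tau^2\cdot\tau b_{\max}|\leq4\varepsilon$, and the
last claim follows by division.
\end{proof}
\bigskip

2. Fix one of the two boundary conditions, and write
$L=L_{Per^\pm}(v)=L^0+V$ and $\Gamma=\Gamma^\pm$, where $V$ is
multiplication by $v$. The indices $k,m,n$ range over $\Gamma$. In
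$H=L^2([0,\pi],\mathbb{C}^2)$, taken with the measure $dx/\pi$, the
functions
$$ e_k^1=\begin{pmatrix}e^{-ikx}\\0\end{pmatrix},\qquad
e_k^2=\begin{pmatrix}0\\e^{ikx}\end{pmatrix} $$
form an orthonormal basis. Let $P_k^0$ be the orthogonal projection
onto the span $E_k^0$ of $e_k^1,e_k^2$. Then $L^0=\sum kP_k^0$. The
common domain of $L$ and $L^0$ consists of the absolutely continuous
$y$ with $y'\in H$ that satisfy the boundary condition, that is, of
the $y\in H$ with $\sum k^2\|P_k^0y\|^2<\infty$.

If $P=\sum_{j\in2\mathbb{Z}}p(j)e^{ijx}$ and
$Q=\sum_{j\in2\mathbb{Z}}q(j)e^{ijx}$, then
\begin{equation}
\label{V} Ve_m^1=\sum_kq(k+m)e_k^2,\qquad
Ve_m^2=\sum_kp(-k-m)e_k^1.
\end{equation}
Thus $\|P_k^0VP_m^0\|_{HS}^2=\rho(k+m)$, where
$\rho(j)=|p(-j)|^2+|q(j)|^2$ belongs to $\ell^1(2\mathbb{Z})$.

Put $w(j)=\max(1,|j|)^{-1/3}$ for $j\in2\mathbb{Z}$, and for each $n$
define
$$ K=K_n=\sum_kw(n-k)P_k^0,\qquad W=W_n=KVK^2,\qquad
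\varepsilon_n=\|W_n\|_{HS}. $$
The operator $K$ is an injective contraction, it is the identity on
$E_n^0$, and $\Ran K^3=\Dom L$. Since $w^2\in\ell^2$, the Cauchy
inequality shows that $K^2$ is bounded from $H$ to $L^\infty$. So
$VK^2$ is a bounded operator in $H$. Moreover,
$$ \varepsilon_n^2=\sum_{k,m}w^2(n-k)\,\rho(k+m)\,w^4(n-m)
=(w^2*\rho*w^4)(2n). $$
Here $w^2\in\ell^2$ and $\rho,w^4\in\ell^1$, so the convolution lies
in $\ell^2$:
\begin{equation}
\label{eps} \sum_n\varepsilon_n^4<\infty.
\end{equation}
Choose $N$ so that $\varepsilon_n\leq1/8$ for $|n|>N$. We also need
the diagonal operator
$$ G(z)=G_n(z)=\sum_{k\neq n}\frac{|n-k|}{n-k+z}\,P_k^0. $$
As $|n-k|\geq2$ in this sum, $G$ is analytic for $|z|<2$, and
$\|G(z)\|\leq2$ for $|z|\leq1$.

\begin{proposition}[\cite{DM10}]
\label{BM} For $|n|>N$ the circle $|\lambda-n|=1/4$ lies in the
resolvent set of $L$, and the Riesz projections
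$$ P_n=\frac1{2\pi i}\int_{|\lambda-n|=1/4}(\lambda-L)^{-1}d\lambda $$
satisfy $\sum_{|n|>N}\|P_n-P_n^0\|^2<\infty$.
\end{proposition}

\begin{proof}
Let $\lambda=n+z$ with $|z|=1/4$, and put $J=G(z)+z^{-1}P_n^0$. Then
$\|J\|\leq4$ and $R^0:=(\lambda-L^0)^{-1}=K^2JK$. Every element of
$\Dom L$ has the form $y=K^2u$ with $u\in H$. A function of this form
belongs to $\Dom L$ and solves $(\lambda-L)y=f$ if and only if
$y=R^0(f+Vy)$, that is, $u=JKf+JWu$. Since
$\|JW\|\leq4\varepsilon_n\leq1/2$, we obtain
$$ (\lambda-L)^{-1}=K^2(1-JW)^{-1}JK=R^0+R^0VR^0+O(\varepsilon_n^2) $$
in operator norm, with an absolute constant.

Integration gives $P_n-P_n^0=T_n+O(\varepsilon_n^2)$, where
$$ P_k^0T_nP_m^0=P_k^0VP_m^0\cdot\frac1{2\pi i}
\int_{|\lambda-n|=1/4}\frac{d\lambda}{(\lambda-k)(\lambda-m)}. $$
This integral vanishes unless exactly one of $k,m$ equals $n$, and
$$ \|T_n\|_{HS}^2=2\sum_{k\neq n}\frac{\rho(n+k)}{(n-k)^2}
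\leq2(\rho*w^6)(2n). $$
The claim follows from $\rho*w^6\in\ell^1$ and (\ref{eps}).
\end{proof}

We now increase $N$ so that
\begin{equation}
\label{small} \sum_{|n|>N}\|P_n-P_n^0\|^2\leq\frac14.
\end{equation}
Projections at distance less than $1$ have equal ranks, so
$E_n=\Ran P_n$ is two-dimensional. Hence, for $|n|>N$, the operator
$L$ has exactly two eigenvalues $\lambda_n^\pm$, counted with
algebraic multiplicity, in $n+D$, where $D=\{z:|z|<1/4\}$. Their root
functions span $E_n$. The order of the two eigenvalues plays no role.

For $|n|>N$ and $|z|\leq1$, the functionals of \cite{DM06,DM13} are
\begin{multline}
\label{beta} \beta_n^+(z)=q(2n)\\
+\sum_{\nu=1}^\infty\ \sum_{j_1,\dots,j_{2\nu}\in\Gamma\setminus\{n\}}
\frac{q(n+j_1)p(-j_1-j_2)\cdots p(-j_{2\nu-1}-j_{2\nu})q(j_{2\nu}+n)}
{(n-j_1+z)\cdots(n-j_{2\nu}+z)}
\end{multline}
and $\beta_n^-(z)$, which is obtained by interchanging $q(j)$ and
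$p(-j)$ throughout. They are entries of the operator
$$ S_n(z)=P_n^0W(1-G(z)W)^{-1}\big|_{E_n^0}, $$
which is well defined and analytic because $\|G(z)W\|\leq1/4$.

\begin{lemma}[cf.\ {\cite[Section 2.4]{DM06}}]
\label{LS} Let $|n|>N$ and $z,\zeta\in D$.

(a) There is an analytic function $\alpha_n$ such that, in the basis
$e_n^1,e_n^2$,
$$ S_n(z)=\begin{pmatrix}\alpha_n(z)&\beta_n^-(z)\\
\beta_n^+(z)&\alpha_n(z)\end{pmatrix}. $$

(b) $\|S_n(z)\|\leq2\varepsilon_n$ and
$\|S_n(z)-S_n(\zeta)\|\leq2\varepsilon_n|z-\zeta|$.

(c) $P_n^0$ maps $\ker(L-n-z)$ bijectively onto $\ker(S_n(z)-z)$.
\end{lemma}

\begin{proof}
(a) Expand $S_n$ in a Neumann series. The weights cancel, and the term
of index $s\geq0$ is
$$ P_n^0W(GW)^sP_n^0=\sum_{j_1,\dots,j_s\neq n}
\frac{P_n^0VP_{j_1}^0V\cdots P_{j_s}^0VP_n^0}
{(n-j_1+z)\cdots(n-j_s+z)}. $$
The whole expansion converges absolutely, since replacing matrix
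entries by their moduli changes neither $\|W\|_{HS}$ nor $\|G\|$. By
(\ref{V}), the terms with even $s$ are off-diagonal, and their entries
add up to $\beta_n^\pm$. The terms with odd $s$ are diagonal, with
numerators
$$ p(-n-j_1)q(j_1+j_2)\cdots q(j_s+n),\qquad
q(n+j_1)p(-j_1-j_2)\cdots p(-j_s-n). $$
Reversing the order of $j_1,\dots,j_s$ turns one numerator into the
other and preserves the denominator. So the two diagonal entries agree.

(b) We have $\|S_n(z)\|\leq\frac43\varepsilon_n$ for $|z|\leq1$. The
Cauchy estimate on discs of radius $3/4$ gives
$\|S_n'\|\leq\frac{16}9\varepsilon_n$ on $D$.

(c) Let $f=K^2u$ with $u\in H$, and let $\xi=P_n^0f=P_n^0u$. As
$Vf\in H$, we have $f\in\ker(L-n-z)$ if and only if
$(n-k+z)P_k^0f=P_k^0Vf$ for all $k$. The equations with $k\neq n$ say
that $u=\xi+G(z)Wu$, that is, $u=(1-G(z)W)^{-1}\xi$. They have exactly
one solution for each $\xi\in E_n^0$. The equation with $k=n$ then
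reads $z\xi=P_n^0Wu=S_n(z)\xi$.
\end{proof}
\bigskip

3. Let $\mathcal{M}=\{n\in\Gamma:|n|>N,\ \lambda_n^+\neq\lambda_n^-\}$.
Following \cite{DM13}, we write $v\in X^\pm$ if there is $c\geq1$ such
that (\ref{X}) holds for all but finitely many $n\in\mathcal{M}$. The
sign in $X^\pm$ is that of the boundary condition. For
$n\in\mathcal{M}$, let $f_n^\pm$ be unit eigenfunctions for
$\lambda_n^\pm$, and put
$$ \kappa_n=|\langle f_n^+,f_n^-\rangle|<1,\qquad
r_n=\frac{\min_\pm|\beta_n^\pm(z_n^*)|}{\max_\pm|\beta_n^\pm(z_n^*)|}.
$$

\begin{proposition}
\label{key} The denominator of $r_n$ is nonzero, and
\begin{equation}
\label{rn} r_n=\frac{1-\kappa_n}{1+\kappa_n}+o(1),\qquad
n\in\mathcal{M},\quad|n|\to\infty.
\end{equation}
Consequently, $v\in X^\pm$ if and only if
$\sup_{\mathcal{M}}\kappa_n<1$ (where $\sup\emptyset=0$).
\end{proposition}

\begin{proof}
Put $h=(\lambda_n^+-\lambda_n^-)/2\neq0$, so that
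$\lambda_n^\pm=n+z_n^*\pm h$, and let
$$ \xi^\pm=\frac{P_n^0f_n^\pm}{\|P_n^0f_n^\pm\|},\qquad
B=\frac{S_n(z_n^*)-z_n^*}{h}. $$
By parts (c) and (b) of Lemma~\ref{LS},
$$ \|B\xi^\pm\mp\xi^\pm\|
=\frac{\|(S_n(z_n^*)-S_n(z_n^*\pm h))\xi^\pm\|}{|h|}
\leq2\varepsilon_n\leq\frac14. $$
By part (a), Lemma~\ref{matrix} applies with
$b^\pm=\beta_n^\pm(z_n^*)/h$. Thus $r_n$ is defined, and
$$ \Big|r_n-\frac{1-\kappa}{1+\kappa}\Big|\leq16\varepsilon_n,\qquad
\kappa=|\langle\xi^+,\xi^-\rangle|. $$
Since $\|f_n^\pm-\xi^\pm\|\leq2\|f_n^\pm-P_n^0f_n^\pm\|
\leq2\|P_n-P_n^0\|$, we have $\kappa-\kappa_n\to0$, and (\ref{rn})
follows.

If $\mathcal{M}$ is finite, both conditions in the last claim hold.
Otherwise, $v\in X^\pm$ means that $\liminf r_n>0$. By (\ref{rn}) this
is equivalent to $\limsup\kappa_n<1$, and hence to $\sup\kappa_n<1$.
\end{proof}

\section{Riesz bases of root functions}

Let $H_N$ be the closed linear span of the planes $E_n$, $|n|>N$, and
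let $F=\bigcap_{|n|>N}\ker P_n$. The next lemma is a form of the
Bari--Markus argument \cite[Chapter VI]{GK}. It requires no
information on the spectrum outside the discs $n+D$.

\begin{lemma}
\label{dec} (a) For any finite family of vectors $y_n\in E_n$, $|n|>N$,
\begin{equation}
\label{blocks} \frac19\sum\|y_n\|^2\leq\Big\|\sum y_n\Big\|^2
\leq\frac94\sum\|y_n\|^2.
\end{equation}

(b) $H$ is the direct sum of $H_N$ and $F$. The space $F$ is
finite-dimensional and has a basis of root functions of $L$.
\end{lemma}

\begin{proof}
(a) Let $\sigma=(\sum\|y_n\|^2)^{1/2}$. Since
$y_n-P_n^0y_n=(P_n-P_n^0)y_n$, the Cauchy inequality and (\ref{small})
give $\|\sum y_n-\sum P_n^0y_n\|\leq\sigma/2$. The vectors $P_n^0y_n$
are mutually orthogonal, and
$\frac34\|y_n\|^2\leq\|P_n^0y_n\|^2\leq\|y_n\|^2$. Therefore
$\frac{\sqrt3-1}2\sigma\leq\|\sum y_n\|\leq\frac32\sigma$, which
implies (\ref{blocks}).

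(b) By (a), $H_N$ consists of the sums $y=\sum y_n$ with $y_n\in E_n$
and $\sum\|y_n\|^2<\infty$. Here $y_n=P_ny$, because $P_mP_n=0$ for
$m\neq n$. So $H_N\cap F=\{0\}$. For any $f\in H$, (\ref{small}) gives
$\sum\|P_nf\|^2<\infty$. Hence $\sum P_nf\in H_N$ and
$f-\sum P_nf\in F$.

If $f\in F$ and $P_n^0f=0$ for all $|n|\leq N$, then
$$ \|f\|^2=\sum_{|n|>N}\|(P_n^0-P_n)f\|^2\leq\tfrac14\|f\|^2, $$
so $f=0$. Thus $\dim F<\infty$. A resolvent of $L$ commutes with every
$P_n$, so it maps $F$ injectively into $F$, and hence onto $F$. It
follows that $F\subset\Dom L$ and $LF\subset F$. A Jordan basis of
$L|_F$ consists of root functions.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1]{DM13}}]
\label{main} Let $P,Q\in L^2([0,\pi])$, and fix either of the boundary
conditions $Per^\pm$.

(A) For $v\in X^\pm$, some family of root functions of
$L_{Per^\pm}(v)$ is a Riesz basis in $L^2([0,\pi],\mathbb{C}^2)$.

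(B) For $v\notin X^\pm$, no such family exists.
\end{theorem}

\begin{proof}
Let $\kappa_*=\sup_{\mathcal{M}}\kappa_n$. By Proposition~\ref{key},
$v\in X^\pm$ if and only if $\kappa_*<1$.

(A) If $|n|>N$ and $n\notin\mathcal{M}$, then every nonzero vector of
$E_n$ is a root function. For these $n$, let $f_n^+,f_n^-$ be an
orthonormal basis of $E_n$ in which $f_n^+$ is an eigenfunction. Then,
for all $|n|>N$ and $a,b\in\mathbb{C}$,
$$ (1-\kappa_*)(|a|^2+|b|^2)\leq\|af_n^++bf_n^-\|^2
\leq2(|a|^2+|b|^2). $$
Together with (\ref{blocks}), this shows that the $f_n^\pm$ form a
Riesz basis in $H_N$. Adding the finite basis of $F$ from
Lemma~\ref{dec}(b) gives a Riesz basis in $H$.

(B) Suppose that there is a Riesz basis of root functions, and
normalize it. For $n\in\mathcal{M}$, the Riesz projection of the
simple eigenvalue $\lambda_n^+$ is nonzero and annihilates every root
function other than the multiples of $f_n^+$. The basis is complete,
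so it contains a multiple of $f_n^+$, and likewise a multiple of
$f_n^-$. By (\ref{riesz}),
$$ 2-2\kappa_n=\min_{|\omega|=1}\|f_n^+-\omega f_n^-\|^2\geq2c, $$
with $c>0$ independent of $n$. Hence $\kappa_*<1$, and $v\in X^\pm$.
\end{proof}

The variant of the criterion in which $z_n^*$ is replaced by $0$
follows quickly.

\begin{theorem}[{\cite[Theorem 3.2]{DM13}}]
\label{zero} Assume that there is $d\geq1$ such that, for
$n\in\Gamma$ with $|n|$ large,
\begin{equation}
\label{d} 0<d^{-1}|\beta_n^\pm(0)|\leq|\beta_n^\pm(z)|\leq
d\,|\beta_n^\pm(0)|,\qquad z\in D.
\end{equation}
Then the root functions of $L$ are complete, and the root subspaces
of its multiple eigenvalues span a finite-dimensional space. A Riesz
basis of root functions exists if and only if
$|\beta_n^-(0)/\beta_n^+(0)|$ stays away from $0$ and $\infty$ as
$|n|\to\infty$ in $\Gamma$.
\end{theorem}

\begin{proof}
For large $|n|$, the product $\beta_n^+\beta_n^-$ has an analytic
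square root $b_n$ without zeros in $D$. By Lemma~\ref{LS}(b),
$|\alpha_n\pm b_n|\leq4\varepsilon_n<1/8$. Rouch\'e's theorem on the
circle $|z|=1/8$ gives a root of each of the equations
$z=\alpha_n(z)\pm b_n(z)$. The two roots differ, since $b_n$ has no
zeros, and both satisfy $\det(S_n(z)-z)=0$. So $n\in\mathcal{M}$ by
Lemma~\ref{LS}(c). The first assertion now follows from
Lemma~\ref{dec}(b), since every root function lies in $F$ or in some
$E_n$. The second follows from Theorem~\ref{main} and (\ref{d}) with
$z=z_n^*$.
\end{proof}

\section{Applications}

The principal example in \cite{DM13} is the class of potentials with
$Q=t\overline P$; the skew-symmetric case is $t=-1$. The symmetry
argument below is taken from there. Formula (\ref{rn}) adds the
limiting angle between the eigenfunctions.

\begin{proposition}
If $Q=t\overline P$ with $t\in\mathbb{R}\setminus\{0\}$, then both
$L_{Per^+}(v)$ and $L_{Per^-}(v)$ have Riesz bases of root functions.
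If $\mathcal{M}$ is infinite, then
$\kappa_n\to\big||t|-1\big|/(|t|+1)$ as $|n|\to\infty$ in
$\mathcal{M}$.
\end{proposition}

\begin{proof}
The matrix $C=\operatorname{diag}(t,1)$ satisfies $Cv=v^*C$. So if
$Lf=\lambda f$, integration by parts shows that $Cf$ is orthogonal to
$\Ran(L-\overline\lambda)$. Thus the set $\{\lambda_n^-,\lambda_n^+\}$
is invariant under conjugation, and $z_n^*$ is real. Since
$q(j)=t\,\overline{p(-j)}$, formula (\ref{beta}) gives
$\beta_n^+(z_n^*)=t\,\overline{\beta_n^-(z_n^*)}$. Hence
$r_n=\min(|t|,1/|t|)$ on $\mathcal{M}$. Now apply Theorem~\ref{main}
and (\ref{rn}).
\end{proof}

Gap estimates, which are an input in \cite{DM13}, are a by-product
here. The next statement was proved by a different method in
\cite[Section 2]{DM13b}.

\begin{proposition}
For every $L^2$-potential, as $|n|\to\infty$ in $\mathcal{M}$,
$$ \frac{\gamma_n}{|\beta_n^+(z_n^*)|+|\beta_n^-(z_n^*)|}
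=\frac{2\sqrt{r_n}}{1+r_n}+o(1). $$
\end{proposition}

\begin{proof}
For the matrix $B$ in the proof of Proposition~\ref{key}, the left
side equals $2/(b_{\max}+b_{\min})$. By (\ref{sv}) this is
$2\tau/(1+\tau^2+O(\varepsilon_n))$, and
$\tau^2=r_n+O(\varepsilon_n)$.
\end{proof}

\end{document}
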